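\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\Z}[1]{\mathbb{Z}_{#1}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Sums of Dilates in $\Z{p}$ via a Random Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiz Pontiveros showed that, for every integer $\lambda$ and every $\epsilon>0$, a subset $A$ of $\Z{p}$ can have density $1/2-\epsilon$ while $|A+\lambda A|\leq(1-\delta)p$, where $\delta>0$ does not depend on the large prime $p$. We give a short proof that takes place entirely in $\Z{p}$. The set $A$ is defined by one comparison in a random ordering of the group, and its size is estimated by a union bound and linearity of expectation. The same set gives $\delta=\epsilon^{36/\epsilon}$, whatever the value of $\lambda$.
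\end{abstract}
\maketitle

\section{Introduction}

One of the recurring problems of additive combinatorics is to decide how small a \emph{sum of dilates}
$$A+\lambda A=\{a+\lambda b: a,b\in A\}$$
can be, where $A$ is a finite subset of an abelian group and $\lambda$ is an integer.

In $\ZZ$ the answer is known asymptotically. Bukh~\cite{Bukh} proved that $|A+\lambda A|\geq(|\lambda|+1)|A|-o(|A|)$, and Balog and Shakan~\cite{BS} reduced the error term to a constant depending on $\lambda$.

In $\Z{p}$, with $p$ prime and $p\nmid\lambda$, the Cauchy--Davenport theorem gives
$$|A+\lambda A|\geq\min\{2|A|-1,\,p\}$$
for non-empty $A$. This can be improved for sparse sets: see Plagne~\cite{Plagne}, and Fiz Pontiveros~\cite{Fiz}, who used the rectification theorem of Green and Ruzsa~\cite{GR} to carry Bukh's bound over to sets of small density. Our subject is the main construction of~\cite{Fiz}, which concerns the other end of the range. The integer bound suggests that $A+\lambda A$ should fill the group once the density of $A$ passes $1/(|\lambda|+1)$. In fact it can miss a positive proportion of the group at any density below $1/2$.

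\begin{theorem}[Fiz Pontiveros]\label{large}
Let $\lambda\in\ZZ$ and $\epsilon>0$. There is a constant $\delta=\delta(\lambda,\epsilon)>0$ such that, for all sufficiently large primes $p$, some set $A\subset\Z{p}$ satisfies
$$|A|\geq(1/2-\epsilon)p\qquad\text{and}\qquad|A+\lambda A|\leq(1-\delta)p.$$
\end{theorem}

The original proof builds a subset of the circle by Rokhlin's lemma, approximates it by a union of intervals, discretises it, and deletes the points that cause trouble. A second version, using base-$\lambda$ expansions to build the tower, leads to the statement that $\delta=\epsilon^{C/\epsilon}$ is admissible for a universal constant $C$~\cite[Theorem~4.1]{Fiz}. Avila and Candela~\cite{AC} extended the result on the circle to two arbitrary dilations by proving a Rokhlin lemma for commuting maps. For large positive $\lambda$, Conlon and Lim~\cite{CL} gave a different construction, with $\delta$ independent of $\lambda$. They apply the central limit theorem in a torus of high dimension, and then pass to the circle and from there to $\Z{p}$.

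The proof in Section~\ref{sec:large} needs no tower, no limit theorem and no transference, and it quotes no earlier result. It treats positive and negative $\lambda$ alike, and gives $\delta\geq e^{-O_\lambda(1/\epsilon)}$. In Section~\ref{sec:quant}, one use of the pigeonhole principle yields the uniform quantitative statement as well, with $C=36$.

The ideas behind the construction have precedents. A known way to find independent sets of density nearly $1/2$ in shift graphs and de Bruijn graphs is to select words by the parity of the position of their extreme letter; see Majer and Novaga~\cite[Section~2]{MN}, and~\cite{EHS,TW} for earlier results of this kind. Comparing sets through their first elements in a random order is familiar from the permutation proof of Bollob\'as's set-pair inequality~\cite[Chapter~1]{AS} and from Broder's min-wise hashing~\cite{Broder}. Random labels on the cells of a partition appear in~\cite{AC}. Majority votes over the images of a point under a F\o lner set of affine maps give almost invariant subsets of $\Z{p}$; see Ma, Tang and Xu~\cite{MTX} and the earlier work they cite. Our contribution is to apply the parity rule to intervals of two slightly different lengths around an orbit. This excludes a whole set of sums at once, and leaves nothing to be deleted afterwards.

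\section{Large densities}\label{sec:large}

Put $\mu=-\lambda$. If $a+\lambda b$ is very small, then the orbit $a,\mu a,\mu^2a,\ldots$ stays close for a while to $\mu b,\mu^2b,\mu^3b,\ldots$, so the odd terms of each orbit lie near the even terms of the other. We shall order $\Z{p}$ at random, and put $x$ in $A$ when the neighbourhood of its odd terms is reached before a slightly wider neighbourhood of its even terms. This happens about half of the time, but it cannot happen for both $a$ and $b$.

We write $[-r,r]$ for the set of residues of the integers of absolute value at most $r$.

\begin{lemma}\label{key}
Let $n$ be a positive integer, let $p\geq27n^4$ be prime, and set $s=\lfloor p/(27n^4)\rfloor$. Suppose that $\mu\in\Z{p}$ and that $1,\mu,\ldots,\mu^{2n}$ are distinct. Then there is a set $A\subset\Z{p}$ with $|A|\geq(1/2-1/n)p$ such that $A-\mu A$ is disjoint from
$$T=\big\{t\in\Z{p}:\ \mu^jt\in[-s,s]\ \text{ for all }0\leq j<2n\big\}.$$
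\end{lemma}

\begin{proof}
Let $I=[-ns,ns]$ and $J=[-(n+1)s,(n+1)s]$, and for $x\in\Z{p}$ define
\begin{align*}
U_x&=\{\mu x,\mu^3x,\ldots,\mu^{2n-1}x\}+I,\\
V_x&=\{x,\mu^2x,\ldots,\mu^{2n}x\}+J.
\end{align*}
Choose a linear order $\prec$ on $\Z{p}$ uniformly at random, take all minima with respect to it, and set
$$A=\big\{x\in\Z{p}:\ \min U_x\prec\min V_x\big\}.$$

\begin{claim}\label{avoid}
For every order, $A-\mu A$ is disjoint from $T$.
\end{claim}

Suppose that $a,b\in A$ and $a-\mu b\in T$. Then $\mu^ja-\mu^{j+1}b\in[-s,s]$ for $0\leq j<2n$. As $I+[-s,s]=J$, the odd values of $j$ give $U_a\subset V_b$, and the even values give $U_b\subset V_a$. Hence
$$\min U_a\prec\min V_a\preceq\min U_b\prec\min V_b\preceq\min U_a,$$
which is impossible.

\begin{claim}\label{size}
$\mathbb{E}|A|\geq(1/2-1/n)p$.
\end{claim}

Call $x$ \emph{good} if the intervals $\mu^jx+J$, $0\leq j\leq2n$, are pairwise disjoint. If $x$ is not good, then $(\mu^i-\mu^j)x\in J-J$ for one of the $n(2n+1)\leq3n^2$ pairs $i<j$. Since $\mu^i-\mu^j\neq0$, each pair accounts for $|J-J|\leq4(n+1)s+1\leq9ns$ values of $x$. So all but at most $27n^3s\leq p/n$ elements are good.

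If $x$ is good, then $U_x$ and $V_x$ are disjoint, of sizes $n|I|$ and $(n+1)|J|$. The first element of their union is uniformly distributed on that union, and $|J|/|I|\leq(n+1)/n$. Therefore
$$\mathbb{P}(x\in A)=\frac{n|I|}{n|I|+(n+1)|J|}\geq\frac{n^2}{n^2+(n+1)^2}\geq\frac12\Big(1-\frac1n\Big).$$
Summing over good $x$ gives $\mathbb{E}|A|\geq\frac12(1-1/n)^2p\geq(1/2-1/n)p$.

\smallskip
Any order for which $|A|\geq\mathbb{E}|A|$ now gives the required set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
We may assume that $\epsilon<1/2$, since otherwise the empty set will do. If $|\lambda|\leq1$, take an interval $A$ of size $\lceil(1/2-\epsilon)p\rceil$. Then $|A+\lambda A|\leq2|A|-1\leq(1-\epsilon)p$ once $p\geq1/\epsilon$.

If $|\lambda|\geq2$, let $n=\lceil1/\epsilon\rceil$ and $\mu=-\lambda$. For $p>\max\{27n^4,2\lambda^{2n}\}$ the powers $1,\mu,\ldots,\mu^{2n}$ are distinct modulo $p$, so Lemma~\ref{key} gives a set $A$ with $|A|\geq(1/2-\epsilon)p$ such that $A+\lambda A$ misses $T$. Every integer $t$ with $|t|\leq s/\lambda^{2n}$ represents an element of $T$, and so
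$$|T|\geq\frac{s}{\lambda^{2n}}\geq\frac{p}{54n^4\lambda^{2n}}.$$
Thus we may take $\delta=1/(54n^4\lambda^{2n})$.
\end{proof}

\section{A Quantitative Bound}\label{sec:quant}

So far we have counted only the elements of $T$ near $0$. But $T$ is a Bohr set, and Dirichlet's pigeonhole argument bounds its size without reference to $\mu$.

In the setting of Lemma~\ref{key}, let $q=27n^4$ and cut $[0,p)$ into $q$ half-open intervals of length $p/q$. Two integers in the same interval differ by at most $s$. For each $x\in\Z{p}$, list the intervals containing the least non-negative residues of $x,\mu x,\ldots,\mu^{2n-1}x$. There are $q^{2n}$ possible lists, so some list is shared by a set $X$ of at least $p/q^{2n}$ elements. Since $X-X\subset T$, we have
\begin{equation}\label{bohr}
|T|\geq q^{-2n}p.
\end{equation}
This gives the quantitative theorem of~\cite{Fiz} with an explicit constant. It also allows $\lambda$ to vary with $p$.

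\begin{theorem}\label{large2}
Let $0<\epsilon<1/2$, let $p\geq\epsilon^{-12}$ be prime, and let $\lambda$ be a non-zero element of $\Z{p}$ such that $-\lambda$ has multiplicative order at least $3/\epsilon$. Then some set $A\subset\Z{p}$ satisfies
$$|A|\geq(1/2-\epsilon)p\qquad\text{and}\qquad|A+\lambda A|\leq\big(1-\epsilon^{36/\epsilon}\big)p.$$
The same conclusion holds for every fixed $\lambda\in\ZZ$ and all sufficiently large primes $p$.
\end{theorem}

\begin{proof}
Let $n=\lceil1/\epsilon\rceil$. As $\epsilon<1/2$, we have $2n<3/\epsilon$ and
$$q=27n^4<2^8\epsilon^{-4}<\epsilon^{-12}.$$
So Lemma~\ref{key} applies with $\mu=-\lambda$, and~\eqref{bohr} gives $|T|\geq\epsilon^{24n}p\geq\epsilon^{36/\epsilon}p$.

For a fixed integer $\lambda$ with $|\lambda|\geq2$, the order of $-\lambda$ modulo $p$ tends to infinity with $p$, so the first part applies. For $|\lambda|\leq1$, the interval used in Section~\ref{sec:large} suffices, because $\epsilon\geq\epsilon^{36/\epsilon}$.
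\end{proof}

\section{Comments and further questions}

Theorem~\ref{large2} also handles $\lambda_1A+\lambda_2A$ for fixed integers $\lambda_1,\lambda_2$. If one of them is zero, or if $|\lambda_1|=|\lambda_2|$, an interval works as before. Otherwise, for large $p$, put $\lambda=\lambda_2/\lambda_1\in\Z{p}$, so that $|\lambda_1A+\lambda_2A|=|A+\lambda A|$. The order of $-\lambda$ tends to infinity with $p$, because $\lambda_1^k-(-\lambda_2)^k$ is a non-zero integer for each $k\geq1$. This proves the two-summand case of Conjecture~1 of~\cite{Fiz} for large $p$, again with $\delta=\epsilon^{36/\epsilon}$. Without an explicit $\delta$, that case already follows from~\cite{AC} and the transference lemma of~\cite{Fiz}. For more summands the conjecture is false in general~\cite{CL,LMPV}.

When $\lambda$ varies with $p$, some condition on the order is needed. Suppose that $\mu=-\lambda$ has order $2n+1\geq3$ and that $t\notin A+\lambda A$. The map $x\mapsto\mu x+t$ sends $A$ into its complement. It has one fixed point, and all its other orbits are cycles of length $2n+1$. Hence
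$$|A|\leq\frac{n}{2n+1}(p-1)<\Big(\frac12-\frac1{4n+2}\Big)p,$$
so the loss of $1/n$ in Lemma~\ref{key} is of the right order.

For fixed $\lambda$ with $|\lambda|\geq2$, the best value of $\delta$ in Theorem~\ref{large} is at least $e^{-O_\lambda(1/\epsilon)}$ by Section~\ref{sec:large}, and at most $2\epsilon$ by the Cauchy--Davenport theorem.

\begin{question}
For fixed $\lambda$, can $\delta$ be taken to be a power of $\epsilon$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{AC} A. Avila and P. Candela, Towers for commuting endomorphisms, and combinatorial applications, \emph{Ann. Inst. Fourier} \textbf{66} (2016), 1529--1544.

\bibitem{BS} A. Balog and G. Shakan, On the sum of dilations of a set, \emph{Acta Arith.} \textbf{164} (2014), 153--162.

\bibitem{Broder} A. Z. Broder, On the resemblance and containment of documents, in \emph{Compression and Complexity of Sequences 1997}, IEEE, 21--29.

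\bibitem{Bukh} B. Bukh, Sums of dilates, \emph{Combin. Probab. Comput.} \textbf{17} (2008), 627--639.

\bibitem{CL} D. Conlon and J. Lim, Sums of dilates over groups of prime order, arXiv:2409.17112.

\bibitem{EHS} P. Erd\H{o}s, A. Hajnal and E. Szemer\'edi, On almost bipartite large chromatic graphs, \emph{Ann. Discrete Math.} \textbf{12} (1982), 117--123.

\bibitem{Fiz} G. Fiz Pontiveros, Sums of dilates in $\Z{p}$, \emph{Combin. Probab. Comput.} \textbf{22} (2013), 282--293. Numbering follows the preprint, arXiv:1203.2659.

\bibitem{GR} B. Green and I. Z. Ruzsa, Sets with small sumset and rectification, \emph{Bull. London Math. Soc.} \textbf{38} (2006), 43--52.

\bibitem{LMPV} V. Lev, M. Matolcsi, P. P. Pach and D. Varga, On the density of Kravitz sets, arXiv:2510.16522.

\bibitem{MTX} J. Ma, Q. Tang and M. W. Xu, Almost affine invariance over prime fields: Green Problem 90, arXiv:2605.13454.

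\bibitem{MN} P. Majer and M. Novaga, On the independence number of de Bruijn graphs, arXiv:2604.14671.

\bibitem{Plagne} A. Plagne, Sums of dilates in groups of prime order, \emph{Combin. Probab. Comput.} \textbf{20} (2011), 867--873.

\bibitem{TW} W. T. Trotter and P. Winkler, Ramsey theory and sequences of random variables, \emph{Combin. Probab. Comput.} \textbf{7} (1998), 221--238.

\end{thebibliography}

\end{document}
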